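\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dE}{\mathbf{E}}
\newcommand{\dP}{\mathbf{P}}
\newcommand{\dF}{\mathrm{F}}
\newcommand{\dU}{\mathrm{U}}
\newcommand{\dO}{\mathrm{O}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\AF}{A_{\mathrm{F}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\INT}[1]{[\![#1]\!]}
\newcommand{\PAR}[1]{\left(#1\right)}
\newcommand{\AND}{\quad\text{and}\quad}

\begin{document}

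\title{Norm of matrix-valued polynomials in Haar unitaries:\\ a proof by a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a polynomial of degree one in $d$ independent Haar unitary or orthogonal matrices of size $N$ and their adjoints, with coefficients in an arbitrary $C^*$-algebra. Bordenave and Collins proved that, for $p$ a small power of $N$, its expected $L^p$-norm is at most $1+O(N^{-1/2})$ times the operator norm of the same polynomial in free Haar unitaries.

We give a short and self-contained proof of this theorem, with the sharper factor $1+8dp/N$ for all $d$, $N$ and $p$. The proof combines the Schur complement formula on the free group with three elementary properties of a first-order differential operator. It requires no Weingarten calculus, no enumeration of paths, no expansion in $1/N$ and no concentration of measure.
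\end{abstract}

\section{Introduction}

\subsection{Motivation}

A sequence of tuples of random matrices converges strongly if the operator norm of every non-commutative polynomial in these matrices tends to the norm of the same polynomial in some limiting operators. Haagerup and Thorbj{\o}rnsen \cite{HT} established this property for independent GUE matrices, and Collins and Male \cite{CM} for independent Haar unitaries. For unitaries, Pisier's linearization \cite{Pi96} reduces the question to polynomials of degree one with coefficients in $M_n(\dC)$.

Several applications need $n$ to grow with the size $N$ of the random matrices. Hayes' approach to the Peterson-Thom conjecture \cite{Hay} calls for $n=N$, and Pisier's work on subexponential operator spaces \cite{Pi14} concerns $n=\exp(o(N))$. Bordenave and Collins \cite{BC} were the first to obtain the sharp limit far beyond $n=N$. Their main theorem is a bound on $L^p$-norms which does not depend on the algebra of coefficients, and it allows $n\leq \exp(N^{1/(32d+160)})$ for $d$ Haar unitaries.

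This range was later enlarged with the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. Magee and de la Salle \cite{MS} reached $n=\exp(N^{1/2}/\log^4 N)$. Chen, Garza-Vargas and van Handel \cite{CGV} obtained quantitative bounds for $n=\exp(o(N/\log^2 N))$, and convergence without a rate for $n=\exp(o(N))$. For GUE matrices, see also Parraud \cite{Pa}.

All these proofs rest on a detailed analysis of expected traces. The aim of this paper is to show that the theorem of Bordenave and Collins follows from a direct positivity argument, in which no Haar integral is evaluated.

\subsection{Model and main results}

We keep the setting of \cite{BC}. Let $\dF_d$ be the free group with generators $g_1,\ldots,g_d$, unit $e$ and left regular representation $\lambda$. We write $\INT{n}=\{1,\ldots,n\}$. Let $i\mapsto i^*$ be the involution of $\INT{2d}$ which exchanges $i\in\INT{d}$ and $i+d$, and set $g_{i^*}=g_i^{-1}$. The group $G$ is either $\dU_N$ or $\dO_N$, the matrices $U_1,\ldots,U_d$ are independent and Haar-distributed on $G$, and $U_{i^*}=U_i^*$.

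Let $\cA_1\subset\cB(H)$ be a unital $C^*$-algebra and let $a_0,\ldots,a_{2d}\in\cA_1$. We compare the operators
\begin{equation}\label{eq:defA}
A_N=a_0\otimes 1+\sum_{i=1}^{2d}a_i\otimes U_i
\AND
\AF=a_0\otimes 1+\sum_{i=1}^{2d}a_i\otimes\lambda(g_i),
\end{equation}
which act on $H\otimes\dC^N$ and $H\otimes\ell^2(\dF_d)$. Both are self-adjoint under the symmetry condition
\begin{equation}\label{eq:sym}
a_0^*=a_0\AND a_i^*=a_{i^*}\quad\text{for all } i\in\INT{2d}.
\end{equation}
Let $\tau_1$ be any state on $\cA_1$; it need not be faithful or tracial. With $\tr_N=\frac1N\Tr$, $\tau=\tau_1\otimes\tr_N$ and $|T|=\sqrt{TT^*}$, we put $\|T\|_p=\tau(|T|^p)^{1/p}$. Our main result does not assume \eqref{eq:sym}.

\begin{theorem}\label{th:main}
For all integers $d,N\geq1$, all $a_0,\ldots,a_{2d}$ in $\cA_1$ and all real $p\geq1$,
$$
\dE\|A_N\|_p\leq\PAR{\dE\|A_N\|_p^p}^{1/p}\leq\|\AF\|\PAR{1+\frac{8dp}{N}}.
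$$
\end{theorem}

The main theorem of \cite{BC} is a special case, with an explicit constant.

\begin{corollary}[{\cite[Theorem 1.1]{BC}}]\label{cor:BC}
If $d^{70}\leq N$ and $p=N^{1/(16d+80)}$, then
$$
\dE\|A_N\|_p\leq\|\AF\|\PAR{1+\frac{8}{\sqrt N}}.
$$
\end{corollary}

Indeed, these assumptions give $dp\leq N^{1/70+1/96}\leq\sqrt N$. The same conclusion holds for every $1\leq p\leq\sqrt N/d$. This also covers \cite[Theorem 1.3]{BC}, where $p=N^{1/80}$ and $d^{40}\leq N$, without the structural assumptions made there on the coefficients.

For matrix coefficients, we deduce bounds on the operator norm.

\begin{corollary}\label{cor:norm}
If $\cA_1=M_n(\dC)$ and $N\geq 8d$, then
$$
\dE\|A_N\|\leq\|\AF\|\exp\PAR{6\sqrt{\frac{d\log(nN)}{N}}},
$$
and, for $0<\veps\leq1$,
$$
\dP\big(\|A_N\|>(1+\veps)\|\AF\|\big)\leq nN\exp\PAR{-\frac{N\veps^2}{64d}}.
$$
\end{corollary}

For fixed $d$, these bounds are effective in the whole range $n=\exp(o(N))$. For polynomials of degree one on $\dU_N$ and $\dO_N$, they remove the logarithmic loss in \cite[Theorem 1.5]{CGV}. The paper \cite{BC} also contains separate theorems on random permutations and on lower bounds, which we do not treat.

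\subsection*{Comparison with earlier proofs}

The proof in \cite{BC} expands $A_N^p$ over non-backtracking paths. It then counts classes of paths, estimates their weights by Weingarten calculus and sums each class with a non-commutative Cauchy-Schwarz inequality. The proof in \cite{CGV} starts from the rationality of expected traces in $1/N$. It uses polynomial interpolation, an expansion of high order for smooth test functions, a duality $N\mapsto-N$ and concentration of measure. None of these steps appears below, and no result of these papers is used. Our argument has the following antecedents.

\begin{enumerate}
\item The closest work in spirit is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They control moments of random matrices through operators on Fock spaces and, for Gaussian matrices, obtain a deformation of Lehner's variational formula \cite{Le}. Our proof can be read as a counterpart of this strategy for the Haar measure. Collins and Yamagishi \cite{CY} reach Lehner-type bounds for GUE sums by Gaussian comparison. Gaussian results can be transferred to Haar matrices by the coupling of \cite{CM}, but this gives no quantitative information, see \cite[Remark 1.6]{CGV}.

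\item Lemma \ref{le:schur} is the classical recursion for Green functions on a tree, see for example \cite[Proposition 3.1]{AW}. The same Green functions occur in the appendix of \cite{BC}. Lemma \ref{le:sos} is an operator-valued form of the usual proof of Kesten's bound by orienting the edges of the tree, and it is related to the formulas of \cite{Le}.

\item The operators $\Omega_i$ of Section \ref{sec:omega} are split Casimir operators. Their expression through flips and contractions is standard in the theory of Jucys-Murphy elements \cite{Na} and of the heat kernel on $\dU_N$ \cite{Lev}. Their symmetry is the integration by parts behind the Schwinger-Dyson equations, which Hastings \cite{Has} used to bound the spectrum of quantum expanders.
\end{enumerate}

To our knowledge, the new point is that the $\Omega_i$ can take the place of an orientation of the tree.

\section{Overview of the proof}

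Let $P_i$ be the projection of $\ell^2(\dF_d)$ onto the reduced words with leftmost letter $g_i$. These projections satisfy the ping-pong relations
\begin{equation}\label{eq:pingpong}
P_i+\lambda(g_i)P_{i^*}\lambda(g_i)^*=1,\qquad\sum_iP_i\leq1,\qquad P_i\geq0.
\end{equation}
The plan is to show that such relations force the free norm bound, and that Haar matrices nearly satisfy them.

\paragraph{Step 1: a sum of squares.} Assume \eqref{eq:sym}, and let $A$ be our polynomial evaluated at arbitrary unitaries $u_i$. If some operators $Q_i$ satisfy $Q_i+u_iQ_{i^*}u_i^*=1$, then for $z>\|\AF\|$ we obtain in Section \ref{sec:sos} an identity
$$
z-A=b\otimes\Big(1-\sum_iQ_i\Big)+\sum_iW_i^*(1\otimes Q_i)W_i,\qquad\text{with } 0\leq b\leq2z.
$$
The other two relations in \eqref{eq:pingpong} would thus give $A\leq z$.

\paragraph{Step 2: the ping-pong relations for Haar matrices.} In Section \ref{sec:omega}, we let $u_i$ be the multiplication by $U_i$ on matrix-valued polynomial functions on $G^d$. We build $Q_i$ from the derivative with respect to $U_i$. The first relation is then the Leibniz rule. On functions of degree at most $k$, the third relation holds exactly. The second holds up to an error $2dk/N$ on functions which are equivariant under conjugation.

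\paragraph{Step 3: moments only involve low degrees.} The expected moment of order $2m$ is the squared norm of $A^m$ applied to a constant function. Only equivariant functions of degree at most $m$ arise in this computation, so the first two steps apply. This is done in Section \ref{sec:proof}.

\section{A sum of squares identity}\label{sec:sos}

In this section, we assume \eqref{eq:sym} and fix a real $z>\|\AF\|$.

\begin{lemma}\label{le:schur}
There are positive invertible operators $b,\gamma_1,\ldots,\gamma_{2d}$ on $H$ such that, with $s_i=a_i^*\gamma_ia_i$,
\begin{equation}\label{eq:schur}
b+\sum_{i=1}^{2d}s_i=z-a_0\AND\gamma_i^{-1}=b+s_{i^*}\quad\text{for all } i\in\INT{2d}.
\end{equation}
In particular, $0\leq b\leq2z$.
\end{lemma}

\begin{proof}
We view $T=z-\AF$ as a matrix indexed by $\dF_d$ with entries in $\cB(H)$. We have $T_{x,x}=z-a_0$ and $T_{g_ix,x}=-a_i$, and all other entries vanish. In particular, $T$ is invariant under right translations. Since $T\geq z-\|\AF\|>0$, its compression $T_V$ to $H\otimes\ell^2(V)$ is positive and invertible for every $V\subset\dF_d$, and so are the diagonal entries of $T_V^{-1}$.

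Let $V_i$ be the set of reduced words with rightmost letter $g_i$. We define
$$
\gamma_i=(T_{V_i}^{-1})_{g_i,g_i}\AND b=\big((T^{-1})_{e,e}\big)^{-1}.
$$
The set $\dF_d\setminus\{e\}$ is the disjoint union of the $V_j$. The set $V_i\setminus\{g_i\}$ is the disjoint union of the translates $V_jg_i$ with $j\neq i^*$. In both cases $T$ has no entry between two distinct pieces, and the piece of index $j$ is joined to the removed point by the single entry $-a_j$ and its adjoint. The Schur complement formula therefore gives
$$
b=z-a_0-\sum_ja_j^*\gamma_ja_j\AND\gamma_i^{-1}=z-a_0-\sum_{j\neq i^*}a_j^*\gamma_ja_j,
$$
which is \eqref{eq:schur}. Finally, $a_0=(\AF)_{e,e}$ has norm at most $z$, so that $b\leq z-a_0\leq2z$.
\end{proof}

The next identity is purely algebraic. Let $K$ be an inner product space, not necessarily complete, and let $u_1,\ldots,u_{2d}$ be unitary maps on $K$ with $u_{i^*}=u_i^*$. On the algebraic tensor product $H\otimes K$, we set
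\begin{equation}\label{eq:defW}
A=a_0\otimes1+\sum_{i=1}^{2d}a_i\otimes u_i\AND W_i=\gamma_i^{-1/2}\otimes1-\gamma_i^{1/2}a_i\otimes u_i.
\end{equation}

\begin{lemma}\label{le:sos}
If $Q_1,\ldots,Q_{2d}$ are linear maps on $K$ such that $Q_i+u_iQ_{i^*}u_i^*=1$ for all $i$, then
$$
z-A=b\otimes\Big(1-\sum_{i=1}^{2d}Q_i\Big)+\sum_{i=1}^{2d}W_i^*(1\otimes Q_i)W_i.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:sym} and \eqref{eq:schur},
$$
W_i^*(1\otimes Q_i)W_i=(b+s_{i^*})\otimes Q_i+s_i\otimes u_i^*Q_iu_i-a_i\otimes Q_iu_i-a_{i^*}\otimes u_{i^*}Q_i.
$$
We sum over $i$ and change $i$ into $i^*$ in the second and fourth terms:
\begin{align*}
\sum_iW_i^*(1\otimes Q_i)W_i
&=b\otimes\sum_iQ_i+\sum_is_{i^*}\otimes(Q_i+u_iQ_{i^*}u_i^*)-\sum_ia_i\otimes(Q_iu_i+u_iQ_{i^*})\\
&=b\otimes\sum_iQ_i+\sum_is_i\otimes1-\sum_ia_i\otimes u_i.
\end{align*}
Substituting $\sum_is_i=z-a_0-b$ gives the identity.
\end{proof}

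\section{Ping-pong relations for Haar matrices}\label{sec:omega}

\subsection{Polynomial maps and their derivatives}

For an integer $k\geq0$, let $\cP_k$ be the finite-dimensional space of maps $F:G^d\to M_N(\dC)$ whose entries are polynomials of degree at most $k$ in the entries of $U_1,\ldots,U_{2d}$. We equip $\cP=\bigcup_k\cP_k$ with the inner product
$$
\langle F,F'\rangle=\dE\,\tr_N(F^*F').
$$
Let $\cE_k\subset\cP_k$ be the subspace of {\em equivariant} maps, defined by
\begin{equation}\label{eq:equiv}
F(VU_1V^*,\ldots,VU_dV^*)=VF(U_1,\ldots,U_d)V^*\quad\text{for all } V\in G.
\end{equation}
The constant map $1_N$ is a unit vector of $\cE_0$. The left multiplication $u_iF=U_iF$ is unitary on $\cP$. It sends $\cP_k$ into $\cP_{k+1}$ and $\cE_k$ into $\cE_{k+1}$.

To treat both groups at once, we set $\theta=0$ if $G=\dU_N$ and $\theta=1$ if $G=\dO_N$. The Lie algebra $\mathfrak g$ of $G$ consists of the complex, respectively real, matrices with $X^*=-X$. We give it the real inner product $\Tr(X^*Y)/(1+\theta)$, which is invariant under conjugation by $G$. The symbol $\sum_X$ denotes a sum over an orthonormal basis of $\mathfrak g$. Our summands are always quadratic in $X$, so the choice of basis does not matter.

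In terms of the matrix units $E_{xy}$, an orthonormal basis for $\dO_N$ is given by the $E_{xy}-E_{yx}$ with $x<y$. For $\dU_N$, we may take the $(E_{xy}-E_{yx})/\sqrt2$ and $\mathrm i(E_{xy}+E_{yx})/\sqrt2$ with $x<y$, together with the $\mathrm iE_{xx}$. Setting $S=\sum_{x,y}E_{xy}\otimes E_{yx}$ and $R=\sum_{x,y}E_{xy}\otimes E_{xy}$, we read off from these bases that
\begin{equation}\label{eq:casimir}
\sum_XX\otimes X=\theta R-S\AND\sum_XX\otimes\bar X=R-\theta S.
\end{equation}
The flip $S$ is a self-adjoint unitary, and $R=vv^*$ with $v=\sum_xe_x\otimes e_x$. Hence {\em both matrices in \eqref{eq:casimir} are Hermitian and bounded below by $-1$}. The first formula also gives, for $M\in M_N(\dC)$,
\begin{equation}\label{eq:XMX}
\sum_XXMX=\theta M^{\mathsf T}-\Tr(M)1_N,\qquad\text{and in particular}\quad-\sum_XX^2=(N-\theta)1_N.
\end{equation}

For $i\in\INT{2d}$ and $X\in\mathfrak g$, let $\partial_{i,X}F$ be the derivative of $F$ at $t=0$ along the flow
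$$
(U_i,U_{i^*})\mapsto(e^{tX}U_i,\,U_{i^*}e^{-tX}),
$$
the other matrices being fixed. We define
$$
\Omega_iF=-\sum_XX\,\partial_{i,X}F.
$$
The flow preserves $\cP_k$ and the Haar measure, so $\partial_{i,X}$ is a skew-adjoint operator on $\cP_k$. It commutes with the left multiplication by $X$, which is also skew-adjoint. Thus $\Omega_i$ is a self-adjoint operator on each $\cP_k$.

\subsection{The three relations}

The following proposition shows that the operators $\Omega_i/N$ nearly satisfy \eqref{eq:pingpong}.

\begin{proposition}\label{prop:omega}
For all $i\in\INT{2d}$ and $k\geq0$,
\begin{enumerate}[(i)]
\item $\Omega_i+u_i\Omega_{i^*}u_i^*=N-\theta$ on $\cP$;
\item $\sum_{j=1}^{2d}\langle F,\Omega_jF\rangle\leq N\|F\|^2$ for all $F\in\cE_k$;
\item $\langle F,\Omega_iF\rangle\geq-k\|F\|^2$ for all $F\in\cP_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Leibniz rule and \eqref{eq:XMX} give
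$$
\Omega_i(U_iF)=(N-\theta)U_iF-U_i\sum_X(U_i^*XU_i)\,\partial_{i,X}F.
$$
Fix a point of $G^d$ and set $Y=U_i^*XU_i$. Since $U_{i^*}e^{-tX}=e^{-tY}U_{i^*}$, we have $\partial_{i,X}F=-\partial_{i^*,Y}F$ at this point. As $X$ runs over an orthonormal basis of $\mathfrak g$, so does $Y$. The last sum is therefore $\Omega_{i^*}F$, and we get $\Omega_iu_i=(N-\theta)u_i-u_i\Omega_{i^*}$.

(ii) We take $V=e^{tX}$ in \eqref{eq:equiv} and differentiate at $t=0$. For $j\in\INT{d}$, the two exponentials in $e^{tX}U_je^{-tX}$ contribute $\partial_{j,X}F$ and $\partial_{j^*,X}F$. Hence $\sum_{j=1}^{2d}\partial_{j,X}F=XF-FX$ and, by \eqref{eq:XMX},
$$
\sum_{j=1}^{2d}\Omega_jF=(N-\theta)F+\theta F^{\mathsf T}-\Tr(F)1_N.
$$
The claim follows because $|\langle F,F^{\mathsf T}\rangle|\leq\|F\|^2$ and $\langle F,\Tr(F)1_N\rangle=\dE|\Tr F|^2/N\geq0$.

(iii) Since $\Omega_i$ is self-adjoint on $\cP_k$, it suffices to show that $\cP_k$ is spanned by eigenvectors with eigenvalue at least $-k$. Choose an integer $0\leq l\leq k$, column indices $y_0,\ldots,y_l\in\INT{N}$, symbols $M_1,\ldots,M_l\in\{U_i,\bar U_i\}$, and a monomial $f$ of degree at most $k-l$ in the entries of the $U_j$ with $j\notin\{i,i^*\}$. We define a linear map $\Phi:(\dC^N)^{\otimes(l+1)}\to\cP_k$ by
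$$
\Phi(e_{x_0}\otimes\cdots\otimes e_{x_l})=f\cdot(M_1)_{x_1y_1}\cdots(M_l)_{x_ly_l}\,E_{x_0y_0}.
$$
The ranges of all these maps span $\cP_k$. We have $\partial_{i,X}f=0$ and, using $X^*=-X$,
$$
XE_{xy}=\sum_wX_{wx}E_{wy},\qquad
-\partial_{i,X}(U_i)_{xy}=\sum_w\bar X_{wx}(U_i)_{wy},\qquad
-\partial_{i,X}(\bar U_i)_{xy}=\sum_wX_{wx}(\bar U_i)_{wy}.
$$
By the Leibniz rule, it follows that
$$
\Omega_i\Phi=\Phi\,(C_1+\cdots+C_l),
$$
where $C_t$ acts on the tensor factors $0$ and $t$, as $\sum_XX\otimes\bar X$ if $M_t=U_i$ and as $\sum_XX\otimes X$ if $M_t=\bar U_i$. By \eqref{eq:casimir}, the matrix $C_1+\cdots+C_l$ is Hermitian and bounded below by $-l\geq-k$. The map $\Phi$ sends each of its eigenvectors either to zero or to an eigenvector of $\Omega_i$ with the same eigenvalue, and these images span the range of $\Phi$.
\end{proof}

\section{Compression to low degrees}\label{sec:proof}

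\subsection{Main technical result: proof of Theorem \ref{th:main}}

From now on, $A$ is the operator \eqref{eq:defW} on $H\otimes\cP$, where $u_i$ is the left multiplication by $U_i$. Note that $A$ is not random.

\begin{theorem}\label{th:compress}
Assume \eqref{eq:sym}. For all integers $k\geq1$ and all $F\in H\otimes\cE_{k-1}$,
$$
|\langle F,AF\rangle|\leq\|\AF\|\PAR{1+\frac{4dk}{N}}\|F\|^2.
$$
\end{theorem}

We first derive the main result from this bound.

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $m=\lceil p/2\rceil$ and $r=\|\AF\|(1+8dp/N)$. We claim that, in $\cA_1$,
\begin{equation}\label{eq:moment}
\dE\,(\id\otimes\tr_N)\big(|A_N|^{2m}\big)\leq r^{2m}.
\end{equation}
Applying $\tau_1$ gives $\dE\,\tau(|A_N|^{2m})\leq r^{2m}$. Since $1\leq p\leq2m$, the theorem then follows from Jensen's inequality.

Suppose first that \eqref{eq:sym} holds, and let $B$ be the compression of $A$ to $H\otimes\cE_m$. It is self-adjoint. Since $m+1\leq2p$, Theorem \ref{th:compress} with $k=m+1$ gives $\|B\|\leq r$. For a unit vector $\xi\in H$, the vectors $A^j(\xi\otimes1_N)$ with $j\leq m$ all lie in $H\otimes\cE_m$. Therefore
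$$
\big\langle\xi,\dE\,(\id\otimes\tr_N)(A_N^{2m})\,\xi\big\rangle=\|A^m(\xi\otimes1_N)\|^2=\|B^m(\xi\otimes1_N)\|^2\leq r^{2m},
$$
which is \eqref{eq:moment}.

For general coefficients, we use the usual self-adjoint dilation. With the convention $0^*=0$, the coefficients
$$
\check a_i=\begin{pmatrix}0&a_i\\a_{i^*}^*&0\end{pmatrix}
\quad\text{satisfy \eqref{eq:sym} and define}\quad
\check A_N=\begin{pmatrix}0&A_N\\A_N^*&0\end{pmatrix},\quad
\check A_{\dF}=\begin{pmatrix}0&\AF\\\AF^*&0\end{pmatrix}.
$$
We have $\|\check A_{\dF}\|=\|\AF\|$, and the upper left corner of $\check A_N^{2m}$ is $|A_N|^{2m}$. Hence \eqref{eq:moment} for $\check A_N$ implies \eqref{eq:moment} for $A_N$.
\end{proof}

\subsection{Proof of Theorem \ref{th:compress}}

Fix $z>\|\AF\|$ and set
$$
Q_i=\frac{\Omega_i+k}{N-\theta+2k}\AND\delta=\frac{2dk}{N}.
$$
The denominator of $Q_i$ is at least $N$. The three parts of Proposition \ref{prop:omega} thus give
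$$
Q_i+u_iQ_{i^*}u_i^*=1\ \text{ on }\cP,\qquad\sum_iQ_i\leq1+\delta\ \text{ on }\cE_{k-1},\qquad Q_i\geq0\ \text{ on }\cP_k.
$$
The last two are inequalities between Hermitian forms on finite-dimensional spaces, so they are preserved by tensoring with a positive operator on $H$. For $F\in H\otimes\cE_{k-1}$, we have $W_iF\in H\otimes\cP_k$. Lemma \ref{le:sos} and the bound $0\leq b\leq2z$ then yield
\begin{align*}
\langle F,(z-A)F\rangle
&=\Big\langle F,\Big(b\otimes\big(1-\sum_iQ_i\big)\Big)F\Big\rangle+\sum_i\langle W_iF,(1\otimes Q_i)W_iF\rangle\\
&\geq-\delta\,\langle F,(b\otimes1)F\rangle\ \geq\ -2\delta z\|F\|^2.
\end{align*}
Letting $z$ decrease to $\|\AF\|$, we get $\langle F,AF\rangle\leq\|\AF\|(1+2\delta)\|F\|^2$. The same bound for the coefficients $-a_0,\ldots,-a_{2d}$ completes the proof. \qed

\subsection{Operator norm: proof of Corollary \ref{cor:norm}}

We may assume that $\AF\neq0$, since otherwise all the $a_i$ vanish. With $\tau_1=\tr_n$, we have $\|A_N\|^p\leq nN\|A_N\|_p^p$. Theorem \ref{th:main} gives, for all $p\geq1$,
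\begin{equation}\label{eq:opnorm}
\dE\|A_N\|^p\leq nN\,\|\AF\|^p\PAR{1+\frac{8dp}{N}}^p.
\end{equation}
Setting $L=\log(nN)$, we deduce that $\dE\|A_N\|\leq\|\AF\|\exp(L/p+8dp/N)$. We choose $p=\sqrt{NL/(8d)}$, which is at least $1$ because $N\geq8d$. The exponent becomes $\sqrt{32dL/N}$, and the first claim follows.

For the second claim, we choose $p=N\veps/(16d)$, so that the announced bound is $nNe^{-p\veps/4}$. If $p<1$, this exceeds $1$ and there is nothing to prove. Otherwise, Markov's inequality and \eqref{eq:opnorm} give
$$
\dP\big(\|A_N\|>(1+\veps)\|\AF\|\big)\leq nN\PAR{\frac{1+\veps/2}{1+\veps}}^p\leq nN\PAR{1-\frac\veps4}^p\leq nNe^{-p\veps/4},
$$
as required. \qed

\end{document}
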